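# Conjugacy classes of residues under middle convolution in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oshima determined how the joint eigenvalues of the commuting residues of a KZ-type equation change under middle convolution. We pass from eigenvalues to conjugacy classes, and from the braid arrangement to all hyperplane arrangements. We compute the simultaneous conjugacy classes whenever an explicit obstruction vanishes. For irreducible systems we compute the Jordan form of every residue on every blow-up, with no genericity or non-resonance assumption. The formula contains a term that the local conjugacy classes of the input do not determine, and an example shows that such a term is unavoidable.

## 1. Previous and new results

For Fuchsian ordinary differential equations, the effect of middle convolution on local Jordan forms is due to Katz [Ka] and Dettweiler–Reiter [DR]. Haraoka [Ha] extended the operation to logarithmic systems on hyperplane arrangements. The one-variable theory describes the residues at the poles in the convolution variable. It does not describe the residues along divisors where those poles collide.

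The best result I know on this problem is the main theorem of Oshima [O2], which extends the four-variable case [O1]. For the braid arrangement, it gives a block triangular form and the **joint eigenvalues with multiplicities** of each maximal commuting family of residues. It takes the kernels of the input residues as data, but it does not give the kernels or Jordan forms of the output. A treatment of other arrangements is announced in [O3]. I have not seen it, and it may overlap with Theorem A(1) below. Adachi–Hiroe [AH] and Hiroe [H1, H2] develop cohomological interpretations, comparison theorems and a multidirectional convolution. To my knowledge, none of these works computes the conjugacy classes considered here.

We prove the following.

* **Theorem A** describes every local tuple of residues of the middle convolution up to simultaneous conjugacy, for every arrangement. Oshima's eigenvalue formula is its semisimplification in the braid case.
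* **Theorem B** is a closed formula for all Jordan blocks of all residues, valid for every irreducible system. Theorem B′ is its analogue for local systems.
* **Theorem C** gives two irreducible KZ-type equations with identical local conjugacy classes that have different *ranks* after two middle convolutions. So a rule using spectra alone cannot be iterated in general.

Theorems A and C use linear algebra and resolution of singularities. Theorem B also uses a theorem of Sabbah and Mochizuki, stated in §4. Reading Jordan blocks from a weight spectral sequence is the method of Steenbrink [St]. The cluster terminology follows [DDMM].

## 2. Definitions and statements

### Systems and middle convolution

Let $F$ be a finitely generated field over $\mathbb C$, let $K=F(x)$, and let $V$ be a finite-dimensional complex vector space. Consider $du=\Omega u$, where
$$\Omega=\sum_{j=1}^m A_j\,d\log(x-a_j)+\Omega_0,\qquad \Omega_0=\sum_q C_q\,d\log f_q,\qquad \Omega\wedge\Omega=0. \tag{1}$$
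Here $m\ge1$, the $a_j\in F$ are distinct, $f_q\in F^\times$, and $A_j,C_q\in\operatorname{End}V$.

Every logarithmic system with constant residues on a hyperplane arrangement has this form, in any direction. So does every such system on an arbitrary hypersurface, after a finite extension of $F$. KZ-type equations are the case $x=x_0$, $a_j=x_j$, $A_j=A_{0j}$.

Fix $\mu\ne0$ and put
$$S=\{0,\dots,m\},\quad a_0=x,\quad A_0=\mu,\quad A_\infty=-\sum_{j\in S}A_j,\quad \theta_{ij}=d\log(a_i-a_j).$$
Taking the residue of $\Omega\wedge\Omega$ along $x=a_i$, and then summing over $i$, gives
$$\Big[A_i,\ \Omega_0+\sum_{j\ne i}A_j\theta_{ij}\Big]=0,\qquad [A_\infty,\Omega_0]=0. \tag{2}$$
The **middle convolution** is the system $\bar\Omega$ on $\bar V=Y/Z$, where
$$Y=\Big\{y\in\bigoplus_{j\in S}A_jV:\sum_j y_j=0\Big\},\qquad Z=\{(A_jv)_{j\in S}:v\in\ker A_\infty\},$$
$$(\bar\Omega y)_i=\Omega_0y_i+\sum_{j\ne i}(A_jy_i-A_iy_j)\,\theta_{ij}. \tag{3}$$
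By (2), formula (3) preserves $Y$ and $Z$.

This agrees with the definition in [Ha, O2]. There the convolution acts on $V^m$ by
$$(\tilde\Omega u)_i=\Big(\mu u_i+\sum_{j\ge1}A_ju_j\Big)\theta_{0i}+\Omega_0u_i+\sum_{j\ne0,i}A_j(u_i-u_j)\theta_{ij}.$$
By (2), the substitution $y_j=A_ju_j$ for $j\geq1$ turns this into (3). Its kernel is $\bigoplus_j\ker A_j$, and it maps the subspace $\mathcal K_\infty$ of [O2] onto $Z$.

### Residues

A *valuation* will mean a valuation $\nu:K^\times\to\mathbb Z^r$ that is trivial on $\mathbb C^\times$, with $\mathbb Z^r$ ordered lexicographically. Put
$$\operatorname{Res}_\nu\Big(\sum_f M_f\,d\log f\Big)=\sum_f\nu(f)M_f ,$$
an $r$-tuple of matrices. This is well defined. Indeed, functions that are multiplicatively independent modulo constants have linearly independent divisors, and hence linearly independent logarithmic differentials.

Choose a smooth projective model of $K$ on which the divisors of the functions in (1) lie in a simple normal crossing divisor $\bigcup D_i$. The **local data** of $\Omega$ are the simultaneous conjugacy classes of the tuples of residues along components $D_i$ with a common point. This is the strong form of the spectra proposed in [O2, §7.3].

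**Lemma 1.** Each of these tuples has the form $\operatorname{Res}_\nu\Omega$. Conversely, every $\operatorname{Res}_\nu\Omega$ is a commuting tuple whose conjugacy class is determined by $\nu$ and the local data.

*Proof.* For the first claim, use the lexicographic order of vanishing along the components. For the second, let $\xi_i$ be local equations of the components through the centre of $\nu$. At the centre, each function in (1) is a unit times a monomial in the $\xi_i$. Hence $\operatorname{Res}_\nu\Omega=\sum_i\nu(\xi_i)\operatorname{Res}_{D_i}\Omega$. These residues commute, because their commutators are the double residues of $\Omega\wedge\Omega$. ∎

For KZ-type equations put $A_I=\sum_{\{i,j\}\subset I}A_{ij}$. The local data then amount to the conjugacy classes of $(A_I)_{I\in\mathcal I}$, where $\mathcal I$ runs over Oshima's *tournaments*. These are the maximal families of pairwise nested or disjoint subsets of $S$ of size at least two.

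### Clusters

Fix $\nu$. A **cluster** is a subset of $S$ with at least two elements, of the form $\{j:\nu(a_j-a_i)\ge\delta\}$ for some $i\in S$ and $\delta\in\mathbb Z^r$. Two clusters are nested or disjoint. We use the following notation.

* The *depth* of $I$ is $d_I=\min\{\nu(a_i-a_j):i,j\in I,\ i\neq j\}$.
* $d(I,j)$ is the depth of the smallest cluster containing $I\cup\{j\}$.
* If $J$ is a singleton or a cluster other than $S$, then $J^+$ is the smallest cluster strictly containing $J$. We call $J$ a *child* of $J^+$. We write $j^+=\{j\}^+$ and $\infty^+=S$.
* $c_I$ is the number of children of $I$, and $\ell_I=d_I-d_{I^+}$ for $I\ne S$.

Define
$$B_J=\sum_{j\in J}A_j,\qquad C=\operatorname{Res}_\nu\Omega_0,\qquad \rho_I=C+\sum_{j\in S}d(I,j)A_j .$$
Then $\rho_I=\rho_{I^+}+\ell_IB_I$.

**Lemma 2.** Let $J$ be a child of $I$. Then $(\rho_I,B_J)$ differs by a tuple of scalars from $\operatorname{Res}_{\nu'}\Omega$ for some valuation $\nu'$. The same holds for $(\rho_S,A_\infty)$. The valuation and the scalars depend only on $\nu$, $\mu$ and the $a_j$. In particular, these tuples commute.

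*Proof.* Choose $i\in J$. On $K(t)$ take the Gauss valuation
$$\nu'\Big(\sum_n \gamma_n(t-a_i)^n\Big)=\min_n\big\{(\nu(\gamma_n),0)+n(d_I,1)\big\}\in\mathbb Z^{r+1}.$$
Then $\nu'(t-a_j)$ equals $(d_I,1)$ for $j\in J$, and $(d(I,j),0)$ for $j\notin J$. Restrict $\nu'$ to $F(t)$ and rename $t$ as $x$. The residue of $\Omega$ is then $(\rho_I,B_J)$ with the scalar term $j=0$ omitted. For $(\rho_S,A_\infty)$, replace $(d_I,1)$ by $(d_S,-1)$. ∎

### The modules $P$, $E$ and $T$

Regard a commuting $r$-tuple as a module over $R=\mathbb C[z_1,\dots,z_r]$, and write $z=(z_1,\dots,z_r)$. Isomorphism of modules is simultaneous conjugacy. Write $[W]$ for the multiset of joint eigenvalues of $W$, and $W^\lambda$ for its generalized eigenspace at $\lambda\in\mathbb C^r$. Define the following modules.

* $\bar V_\nu$ is $\bar V$ with $z=\operatorname{Res}_\nu\bar\Omega$.
* For a cluster $I$, $V_I$ is $V$ with $z=\rho_I$.
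* For $j\in S\cup\{\infty\}$, $E_j$ is the submodule $A_jV$ of $V_{j^+}$.
* For a cluster $I\ne S$, $E_I$ is $V\oplus V$ with
$$z=\begin{pmatrix}\rho_{I^+}&0\\ \ell_I&\rho_I\end{pmatrix}.$$

Equivalently, $E_I=V[\sigma]/(\sigma^2-B_I\sigma)$ with $z=\rho_{I^+}+\ell_I\sigma$, where $(y,\eta)$ corresponds to $y+\eta\sigma$. Put
$$P=\bigoplus_IV_I,\qquad E=\bigoplus_{I\ne S}E_I\ \oplus\bigoplus_{j\in S\cup\{\infty\}}E_j .$$
By Lemmas 1 and 2, **$P$ and $E$ are determined by the local data of $\Omega$.**

Let $\mathcal B_I$ be the unital algebra generated by the $B_J$, for $J$ a child of $I$. It commutes with $\rho_I$. Call a simple $\mathcal B_I$-module *trivial* if all these $B_J$ act on it as zero. By lifting idempotents modulo the radical, choose an idempotent $e_I\in\mathcal B_I$ that acts as $1$ on the trivial composition factors of $V$ and as $0$ on the others. Any two choices are conjugate in $\mathcal B_I$. Put
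$$T_I=e_IV_I,\qquad T=\bigoplus_IT_I .$$
For any $\mathcal B_I$-module $W$, the number $\dim e_IW$ counts the trivial composition factors of $W$. In particular, $T_I^\lambda=0$ if $B_I$ or one of these $B_J$ is invertible on $V_I^\lambda$.

Finally, let $\operatorname{nil}(\Omega)$ be the least $n$ such that, for every $\nu$, every product of $n$ nilpotent parts of components of $\operatorname{Res}_\nu\Omega$ vanishes.

### Results

**Theorem A.** For every system (1), every $\mu\ne0$ and every valuation $\nu$, there is an explicit complex of $R$-modules
$$P\xrightarrow{\ \alpha\ }E\xrightarrow{\ \beta\ }P$$
with $\alpha$ injective, $\beta$ surjective, and $\ker\beta/\operatorname{im}\alpha\cong\bar V_\nu$. Moreover:

1. The joint eigenvalues are
$$[\bar V_\nu]=\sum_I(c_I-1)[V_I]-\sum_{j\in\{1,\dots,m,\infty\}}\big[\ker (A_j|V_{j^+})\big].$$
2. If $T^\lambda=0$, then $\bar V_\nu^\lambda\oplus P^\lambda\oplus P^\lambda\cong E^\lambda$. By Krull–Schmidt, the simultaneous conjugacy class on $\bar V_\nu^\lambda$ is then determined by the local data.
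3. $\operatorname{nil}(\bar\Omega)\le\operatorname{nil}(\Omega)+1$.

To recover Oshima's formula, take a tournament $\mathcal I$. The corresponding corner of the blow-up gives a valuation with $\nu(x_i-x_j)=\sum_{I\in\mathcal I,\ I\ni i,j}\mathbf e_I$, where the $\mathbf e_I$ are the standard basis vectors. Its clusters are the members of $\mathcal I$, and every $c_I$ is $2$. The $I$-component of $\rho_J$ is $A_{I\setminus\{0\}}$ if $I\not\supset J$. If $I\supset J$, it is $A_{I\cup\{0\}}$, with $\mu$ added when $0\in I$. This is Oshima's matrix $A_I^J$, so part (1) becomes his formula.

When $r=1$, fix $\lambda\in\mathbb C$ and let $b_k(W)$ be the number of Jordan blocks of $W$ of size $k$ and eigenvalue $\lambda$. Put $b_0=0$.

**Theorem B.** Suppose that $V$ is completely reducible under $A_1,\dots,A_m$. This holds whenever the system (1) is irreducible. Let $\nu$ be the order of vanishing along any prime divisor on any smooth model of $K$. Then, for every $\mu\ne0$, every $\lambda$ and every $k\ge1$,
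$$b_k(\bar V_\nu)=b_k(E)-2b_k(P)+2b_k(T)-b_{k-1}(T)-b_{k+1}(T). \tag{4}$$

For example, suppose in addition that all the local data are diagonalizable. Then $\bar V_\nu$ has blocks of size at most two, and
$$b_2(\bar V_\nu)=\sum_{I\ne S}\dim\ker(B_I|V_I^\lambda)-\dim T^\lambda .$$
This gives a necessary and sufficient condition for diagonalizability to be preserved.

**Theorem C.** There are irreducible KZ-type equations $\Omega^+$ and $\Omega^-$ of rank $9$ in $x_0,\dots,x_3$ with the following properties.

1. Their local data are diagonalizable and identical.
2. After middle convolution in $x_0$ with $\mu=1$, their residues along $x_1=x_2$ have ranks $14$ and $15$.
3. After a further middle convolution in $x_1$ with a generic parameter, the equations have ranks $41$ and $42$.

## 3. Proof of Theorem A

**The complex.** Write an element of $E$ as $\xi=\big((y_I,\eta_I)_I,(y_j)_j\big)$, and put $y_{\{j\}}=y_j$. Since $\rho_I=\rho_{I^+}+\ell_IB_I$, the following four maps are $R$-linear:
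$$V_I\to E_I,\ v\mapsto(0,v);\qquad V_{I^+}\to E_I,\ v\mapsto(B_Iv,-v);$$
$$E_I\to V_{I^+},\ (y,\eta)\mapsto y;\qquad E_I\to V_I,\ (y,\eta)\mapsto y+B_I\eta .$$
Hence we obtain $R$-linear maps by setting
$$\alpha(v)_I=(B_Iv_{I^+},\ v_I-v_{I^+}),\qquad \alpha(v)_j=A_jv_{j^+},$$
$$\beta(\xi)_I=\sum_{J\text{ child of }I}y_J-y_I-B_I\eta_I\quad(I\ne S),\qquad \beta(\xi)_S=\sum_{J\text{ child of }S}y_J+y_\infty .$$
We have $\beta\alpha=0$, because $B_I$ is the sum of the $B_J$ over the children of $I$, and $B_S+A_\infty=0$.

If $\alpha(v)=0$, then all $v_I$ are equal and $\mu v_{0^+}=0$. So $\alpha$ is injective.

The map $\beta$ sends $E_0$ onto the summand $V_{0^+}$. It sends $(y,0)\in E_I$ to the vector with $y$ at $I^+$ and $-y$ at $I$. The tree of clusters is connected, so $\beta$ is surjective.

**Its cohomology as a vector space.** For $y\in Y$ put $y_I=\sum_{j\in I}y_j$. Let $\iota(y)\in E$ have these coordinates $y_I$ and $y_j$, with all $\eta_I=0$ and $y_\infty=0$. Then $\iota(Y)$ is exactly the part of $\ker\beta$ on which all $\eta_I$ and $y_\infty$ vanish.

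Given $\xi\in\ker\beta$, choose $v_S$ with $A_\infty v_S=y_\infty$, and define $v_I=v_{I^+}+\eta_I$ recursively. Then $\xi-\alpha(v)\in\iota(Y)$. Also, $\alpha(v)\in\iota(Y)$ if and only if all $v_I$ equal a single vector in $\ker A_\infty$. Thus $\iota$ induces a linear isomorphism $Y/Z\to\ker\beta/\operatorname{im}\alpha$.

**The module structure.** Let $\Theta$ be the residue of (3) at $\nu$, so that
$$(\Theta y)_i=Cy_i+\sum_{j\ne i}\nu(a_i-a_j)(A_jy_i-A_iy_j).$$
Put $p_I=\sum_{j\in S}d(I,j)y_j$. Then $p_S=0$ and $p_I-p_{I^+}=\ell_Iy_I$.

Let $J$ be a child of $I$, and sum over $i\in J$. The terms with $j\in J$ cancel, leaving
$$(\Theta y)_J=Cy_J+\sum_{j\notin J}d(I,j)(A_jy_J-B_Jy_j)=\rho_Iy_J-B_Jp_I .$$
The last equality uses $\sum_{j\in J}(A_jy_J-B_Jy_j)=0$. Comparing coordinates gives the identity of $r$-tuples
$$z\,\iota(y)-\iota(\Theta y)=\alpha(p).$$
Hence $\iota$ identifies $\operatorname{Res}_\nu\bar\Omega$ with the action of $z$ on the cohomology.

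**Part (1).** We have $[\bar V_\nu]=[E]-2[P]$. Also $[E_I]=[V_I]+[V_{I^+}]$ and $[E_j]=[V_{j^+}]-[\ker(A_j|V_{j^+})]$. So each $[V_I]$ occurs $c_I+1$ times in $[E]$. Since $\ker A_0=0$, the formula follows.

**Part (2).** Pass to generalized $\lambda$-eigenspaces. For a cluster $I$, let $\mathcal B$ be the image of $\mathcal B_I$ in $\operatorname{End}V_I^\lambda$. The nonempty words in the $B_J$ span the ideal $\sum_J\mathcal BB_J=\sum_JB_J\mathcal B$.

If this ideal were proper, $\mathcal B$ would have a trivial simple module. That module would be a composition factor of the faithful module $V_I^\lambda$, contrary to $T^\lambda=0$. Hence
$$1=\sum_JG_JB_J=\sum_JB_JG'_J\qquad\text{for some }G_J,G'_J\in\mathcal B .$$
All these operators are $R$-linear.

A left inverse of $\alpha$ is $\xi\mapsto\big(\sum_{J\text{ child of }I}G_Jy_J\big)_I$. For a right inverse of $\beta$, send $v\in V_I^\lambda$ to the element whose only nonzero coordinates are

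* $(B_JG_J'v,\,-G_J'v)$ at each child $J$ of $I$ that is a cluster;
* $B_JG_J'v$ at each child $J$ of $I$ that is a singleton.

So both maps split, which proves (2).

**Part (3).** Put $n=\operatorname{nil}(\Omega)$. Since $\bar V_\nu$ is a subquotient of $E$, it suffices to show that products of $n+1$ nilpotent parts vanish on $E$. By Lemma 2, products of $n$ already vanish on $V_I$ and $E_j$.

For $E_I$, decompose $V$ into joint generalized eigenspaces $W$ of $(\rho_{I^+},B_I)$. If $B_I$ is invertible on $W$, then $W[\sigma]/(\sigma^2-B_I\sigma)$ is the direct sum of a submodule of $V_{I^+}$ and a submodule of $V_I$.

Otherwise $B_I$ is nilpotent on $W$. The nilpotent part of $z_i$ is then $N_i+\ell_{I,i}\sigma$, where $N_i$ is the nilpotent part of the $i$-th component of $\rho_{I^+}$. Since $\sigma^k=\sigma B_I^{k-1}$, each term in a product of $n+1$ such operators contains at least $n$ factors from $N_1,\dots,N_r,B_I$. Each term therefore vanishes by Lemma 2. ∎

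## 4. Jordan forms for local systems

We use the following known result. All monodromy filtrations are centred at $0$.

**Theorem (Sabbah, Mochizuki).** Let $X$ be a complex projective variety with a morphism to a smooth projective curve, and let $\mathcal F$ be a semisimple perverse sheaf on $X$. Let $\Psi_1$ be its perverse sheaf of unipotent nearby cycles along a fibre $X_0$. Let $N$ be the logarithm of the monodromy and $W$ its monodromy filtration. Then:

* (a) each $\operatorname{Gr}^W_k\Psi_1$ is semisimple;
* (b) the spectral sequence of $W$ converging to $H^*(X_0,\Psi_1)$ degenerates at the second page, and the induced filtration on each $H^i(X_0,\Psi_1)$ is the monodromy filtration of $N$.

For the sources, embed $X$ in a smooth projective variety over the curve. By [Mo], $\mathcal F$ underlies a polarized regular twistor $\mathcal D$-module in the sense of [Sa]. Part (a) is the nearby-cycle part of Kashiwara's conjecture, established in these works. Part (b) is [Sa, Corollary 4.2.11], whose hypothesis is supplied by the direct image theorem of [Sa, Chapter 6].

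### Setting

Let $\mathcal C$ be a smooth projective curve, and let $s$ be a rational function that is a local coordinate at a point $o$. Let $a_j$, for $j\in S$, be distinct rational functions on $\mathcal C$. Form their clusters for $\operatorname{ord}_o$.

Take a dense Zariski open set $\mathcal C^\circ\not\ni o$ on which the $a_j$ are finite and distinct. Let $L$ be a local system on
$$U=\{(c,t)\in\mathcal C^\circ\times\mathbb C:\ t\ne a_j(c)\text{ for all }j\}.$$
Let $H=H^1(\mathbb P^1,j_*L_s)$ be the parabolic cohomology of a fibre near $o$, equipped with its monodromy around $o$.

For a cluster $I$, choose $i\in I$ and put $t_I=(t-a_i)/s^{d_I}$. In this coordinate, as $s\to0$, the points $a_j$ with $j$ in a child $J$ of $I$ tend to one point $q_J$. The points with $j\notin I$ tend to $\infty$. The nearby cycles of $L$ give a local system $L_I$ on $\mathbb C\setminus\{q_J\}_J$ with a monodromy automorphism $M_I$. Let $g_J$ be the local monodromy of $L_I$ at $q_J$, and let $g_\infty$ be that of $L_S$ at $\infty$.

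Define vector spaces with automorphisms as follows.

* $\mathbf V_I$ is a stalk of $L_I$, with $M_I$.
* $\mathbf E_j$ is $\operatorname{im}(g_j-1)$, with $M_{j^+}$.
* $\mathbf E_I$ is two copies of a stalk of $L_{I^+}$, with the automorphism
$$\begin{pmatrix}M&0\\ M(1+g+\dots+g^{\ell-1})&Mg^\ell\end{pmatrix},\qquad M=M_{I^+},\quad g=g_I,\quad \ell=\ell_I. \tag{5}$$
* $\mathbf T_I=\mathbf e_I\mathbf V_I$. Here $\mathbf e_I$ now denotes an idempotent in the monodromy algebra of $L_I$ that acts as $1$ on the constant composition factors and as $0$ on the others.

Form the direct sums $\mathbf P,\mathbf E,\mathbf T$ as in §2.

**Theorem B′.** Suppose that $L$ is semisimple and that its monodromy around $t=a_0$ is a scalar different from $1$. Then (4) holds for $H,\mathbf E,\mathbf P,\mathbf T$, at every eigenvalue.

*Proof.* Tensoring $L$ with the rank-one local system of $s^c$ multiplies all the automorphisms by the same scalar. So it suffices to treat the eigenvalue $1$. For a space $Q$ with an automorphism, let $w_k(Q)$ be the dimension of the $k$-th graded piece of the monodromy filtration on its unipotent part. Then
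$$b_k=w_{k-1}-w_{k+1}\qquad(k\ge0). \tag{6}$$

*Step 1: the degeneration.* Let $X$ be the closure of $U$ in $\mathcal C\times\prod_I\mathbb P^1$, embedded by the $t_I$. Near $o$ this is the stable model of the marked line. Its fibre $X_0$ is a tree of lines $X_I$, and the marked sections meet $X_0$ at distinct smooth points. Near the node $X_I\cap X_{I^+}$, the surface is
$$uv=s^{\ell_I},\qquad u=(t-a_i)/s^{d_{I^+}},\quad v=s^{d_I}/(t-a_i)\quad(i\in I).$$
Call the nodes and the marked points *special*.

Let $\mathcal F$ be the intermediate extension of $L[2]$ to $X$. It is semisimple. Let $\Psi$ be its perverse nearby cycles. Proper base change gives
$$H^i(X_0,\Psi)=H^{i+1}(\mathbb P^1,j_*L_s).$$
This is $H$ for $i=0$. It vanishes for $i\ne0$, since the scalar monodromy excludes invariants and coinvariants.

*Step 2: an Euler characteristic.* Let $G$ be a perverse sheaf on $X_0$ that is smooth away from the special points. For a special point $p$, take a small neighbourhood $\Delta_p$ and a set $\Sigma_p$ consisting of one nonspecial point on each branch. Put $\Phi_p(G)=H^0(\Delta_p,\Sigma_p;G)$.

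This is the perverse vanishing-cycle functor of a local coordinate at a marked point, or of $u+v$ at a node. Hence it is exact, and the relative cohomology vanishes in all other degrees. So $\dim\Phi_p(G)$ equals $\chi(G_p)$ plus the sum of the ranks of $G$ on the branches at $p$.

A line with $n$ special points removed contributes $(n-2)$ times the rank to $\chi(X_0,G)$. Adding the contributions gives
$$\chi(X_0,G)=\sum_p\dim\Phi_p(G)-2\sum_I\operatorname{rank}_{X_I}G. \tag{7}$$

*Step 3: $\bigoplus_p\Phi_p(\Psi)\cong\mathbf E$.* Near the marked point $j$, the sheaf $\Psi$ is the ordinary direct image of $L_{j^+}$, shifted by $1$. So $\Phi_p(\Psi)$ is a stalk modulo its $g_j$-invariants. This is isomorphic to $\mathbf E_j$.

At the node of $I$, the space $\Phi_p(\Psi)$ is the first cohomology of the annulus $\{uv=s^\ell,\ |u|,|v|\le\delta\}$ with coefficients in $L$, relative to the points $b^+=\{u=\delta\}$ and $b^-=\{v=\delta\}$.

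Number the lifts $b_n^\pm$ of these points to the universal cover clockwise in $u$. A relative class is a function $\varphi$ on the lifts, with values in the multivalued sections of $L$, such that
$$\varphi(b_0^+)=0,\qquad \varphi(b_{n+1}^\pm)=g\varphi(b_n^\pm)+y$$
for some $y$. It is freely determined by $y$ and $\eta=\varphi(b_0^-)$.

One turn of $s$ fixes each $b_n^+$, moves $b_\ell^-$ to $b_0^-$, and acts on values by $M$. Thus it sends $(y,\eta)$ to $(My,M\varphi(b_\ell^-))$. This is the matrix (5).

*Step 4: weights.* Put $G_k=\operatorname{Gr}_k^W\Psi_1$. Exact functors preserve monodromy filtrations, so (7) and Step 3 give
$$\chi(X_0,G_k)=w_k(\mathbf E)-2w_k(\mathbf P).$$

By (a), $G_k$ is a direct sum of skyscraper sheaves and intermediate extensions of irreducible local systems on the lines. The constant sheaves $\mathbb C_{X_I}[1]$ have one-dimensional cohomology in degrees $-1$ and $1$. All the other summands have cohomology only in degree $0$. Since multiplication by $\mathbf e_I$ is exact, the number of constant summands is $w_k(\mathbf T)$. Therefore
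$$\dim H^{\pm1}(G_k)=w_k(\mathbf T),\qquad \dim H^0(G_k)=w_k(\mathbf E)-2w_k(\mathbf P)+2w_k(\mathbf T).$$

The first page of the spectral sequence consists of the complexes
$$H^{-1}(G_{k+1})\longrightarrow H^0(G_k)\longrightarrow H^1(G_{k-1}).$$
By (b) and Step 1, the first arrow is injective, the second is surjective, and the middle cohomology has dimension $w_k(H)$. Hence
$$w_k(H)=w_k(\mathbf E)-2w_k(\mathbf P)+2w_k(\mathbf T)-w_{k+1}(\mathbf T)-w_{k-1}(\mathbf T).$$
Now apply (6). ∎

## 5. Proof of Theorem B

We multiply the system by a small number $\varepsilon$, so that residues can be read from monodromy, and then apply Theorem B′.

**Step 1: reduction to an irreducible tuple $(A_j)$.** We may assume that the $d\log f_q$ are linearly independent over $\mathbb C$. Let $\mathcal A$ be the unital algebra generated by the $A_j$. By (2), $[C_q,\mathcal A]\subset\mathcal A$.

In characteristic zero, derivations preserve the radical. So $\operatorname{rad}(\mathcal A)V$ is a proper subsystem. If (1) is irreducible, this subsystem is zero and $\mathcal A$ is semisimple. This proves the claim about irreducible systems in the statement.

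Now let $\mathcal A$ be semisimple, and write $V=\bigoplus_\kappa V_\kappa\otimes W_\kappa$ with distinct simple $\mathcal A$-modules $V_\kappa$. All derivations of $\mathcal A$ are inner, so each $C_q$ is the sum of an element of $\mathcal A$ and an element of its commutant. Thus
$$\Omega=\bigoplus_\kappa(\Omega_\kappa\otimes1+1\otimes\Omega_\kappa'),$$
where $\Omega_\kappa'$ involves only the $d\log f_q$. Curvatures are traceless, so taking a partial trace shows that $\Omega_\kappa$ is flat.

Let $z$ act on tensor products by $z\otimes1+1\otimes z$. Each of $\bar V_\nu,P,E,T$ is then the direct sum over $\kappa$ of the corresponding module for $\Omega_\kappa$, tensored with $(W_\kappa,\operatorname{Res}_\nu\Omega'_\kappa)$. Formula (4), for all $k$ and $\lambda$, is equivalent to
$$\bar V_\nu\oplus P^{\oplus2}\oplus\big(T\otimes\mathbb C[z]/(z^2)\big)\cong E\oplus T^{\oplus2}. \tag{8}$$
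This statement is preserved by direct sums and by tensoring with a module. We may therefore assume that $V$ is a simple $\mathcal A$-module.

**Step 2: the local system.** Choose a general algebraic curve transverse to the given divisor at a general point $o$, and let $\mathcal C$ be its smooth completion. Pulling back to $\mathcal C$ preserves the orders of all $a_i-a_j$ and $f_q$. It therefore preserves all the modules in (4).

Put $\theta_j=d\log(t-a_j)$. The form $\Omega^\sharp=\sum_{j\in S}A_j\theta_j+\Omega_0$ is flat, because $A_0$ is scalar. Let $L$ be the local system of solutions of $du=\varepsilon\Omega^\sharp u$ on $U$, and put $h=2\pi\sqrt{-1}\,\varepsilon$. Throughout, $\varepsilon\ne0$ is sufficiently small.

For any Fuchsian system with residues $\varepsilon B_i$, the monodromies along standard loops are $1+hB_i+O(\varepsilon^2)$. Generating the full matrix algebra is an open condition. By Burnside's theorem we obtain:

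> $(*)$ For small $\varepsilon\ne0$, an irreducible tuple $(B_i)$ has irreducible monodromy. This monodromy is trivial only if all $B_i$ are zero.

Thus $L$ is irreducible. Its monodromy at $a_0$ is $e^{h\mu}\ne1$, so Theorem B′ applies.

**Step 3: the monodromy on $H$ is conjugate to $\exp(h\operatorname{Res}_\nu\bar\Omega)$.** For arrangements this comparison is contained in [AH]. We give the short argument needed here.

On a fibre, let $\mathcal N$ be the sheaf of $V$-valued logarithmic one-forms whose residue at each marked point $j$, including $\infty$, lies in $A_jV$. Put $\nabla=d-\varepsilon\Omega^\sharp$. Near a marked point with local coordinate $\tau$, a gauge transformation equal to $1$ at that point reduces $\nabla$ to $d-\varepsilon A_j\,d\tau/\tau$. This acts on the coefficient of $\tau^n$ by $n-\varepsilon A_j$, which is invertible for $n>0$. Hence $\nabla:\mathcal O\otimes V\to\mathcal N$ is a resolution of $j_*L_s$.

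Since $H^1(\mathbb P^1,\mathcal O)=0$, we get
$$H=H^0(\mathcal N)/\nabla V\cong Y/Z,$$
where $y\in Y$ corresponds to $\omega_y=\sum_jy_j\theta_j$. The identity $\theta_i\wedge\theta_j=\theta_{ij}\wedge(\theta_j-\theta_i)$ gives, on the total space,
$$\nabla\omega_y=-\varepsilon\sum_i(\bar\Omega y)_i\wedge\theta_i .$$
So the Gauss–Manin connection is $d-\varepsilon\bar\Omega$. (The computation works over any base and for any $V$, so it also shows that $\bar\Omega$ is flat.) For small $\varepsilon$, no two eigenvalues of the residue at $o$ differ by a nonzero integer. The claim follows.

**Step 4: the local terms.** In the coordinates $(t_I,s)$, the form $\Omega^\sharp$ has residue $\rho_I$ along $s=0$. Its $dt_I$-part restricts there to $\sum_JB_J\,d\log(t_I-q_J)$. By the standard description of non-resonant logarithmic connections [De], $L_I$ is the solution sheaf of $\varepsilon\sum_JB_J\,d\log(t_I-q_J)$, and $M_I=e^{h\rho_I}$. The pair $(M_I,g_J)$ is conjugate to $(e^{h\rho_I},e^{hB_J})$, and similarly at $\infty$.

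So $\mathbf V_I$ and $\mathbf E_j$ are isomorphic to $V_I$ and $E_j$ with the automorphism $e^{hz}$.

On $E_I$, the matrix $e^{hz}$ is lower triangular with the same diagonal blocks as (5). Its lower left block is $h\ell(1+O(\varepsilon))$, while that of (5) is $\ell+O(\varepsilon)$. Both are invertible and commute with the diagonal blocks. The two matrices are therefore conjugate by a block diagonal matrix.

Finally, for an eigenvalue $\lambda$ of $\rho_I$, the local system $(M_I-e^{h\lambda})^nL_I$ is the solution sheaf of the subsystem on $(\rho_I-\lambda)^nV$. Apply $(*)$ to the composition factors of these finitely many subsystems. This gives
$$\dim(M_I-e^{h\lambda})^n\mathbf T_I=\dim(z-\lambda)^nT_I\qquad(n\ge0).$$
So $\mathbf T_I$ is isomorphic to $T_I$ with the automorphism $e^{hz}$.

For small $h\ne0$, the map $z\mapsto e^{hz}$ preserves block sizes and separates the finitely many eigenvalues involved. Theorem B′ now gives (4). ∎

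## 6. Proof of Theorem C

Let $D=\operatorname{diag}(1,2,3)$, and let $Q$ be the cyclic permutation matrix with $Qe_a=e_{a+1}$, indices modulo $3$. Put
$$X_1=Q,\qquad X_2=-D-Q,\qquad X_3=D .$$
These matrices sum to zero. The characteristic polynomial of $D+Q$ is $(\lambda-1)(\lambda-2)(\lambda-3)-1$, which has discriminant $-23$. So each $X_i$ is invertible and has distinct eigenvalues.

Put $X_i^+=X_i$ and $X_i^-=X_i^{\mathsf T}$. On $V=M_3(\mathbb C)$ let $\mathsf L_i\phi=X_i\phi$ and $\mathsf R_i\phi=\phi X_i^\pm$. Define $\Omega^\pm$ by
$$A_{01}=\mathsf L_1-\mathsf R_1,\qquad A_{02}=\mathsf L_2-\mathsf R_2,\qquad A_{12}=\mathsf L_3-\mathsf R_3,$$
$$A_{23}=\mathsf L_1,\qquad A_{13}=\mathsf L_2,\qquad A_{03}=\mathsf L_3 .$$

**Flatness.** In the $\mathsf L$-part, disjoint pairs have equal residues and every triple sum vanishes. The $\mathsf R$-part involves only $x_0,x_1,x_2$, and its three residues sum to zero. So both parts are flat. They commute with each other, so their sum is flat.

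**Irreducibility.** We have $A_{03}=\mathsf L_3$ and $A_{01}+A_{02}+A_{03}=\mathsf R_3$. Hence an invariant subspace is spanned by matrix units $e_{ab}$. Since $A_{01}e_{ab}=e_{a+1,b}-e_{a,b\mp1}$, a nonzero invariant subspace contains all of them.

**Local data.** The $\mathsf L$-part of $A_I$ vanishes unless $|I|=2$, and distinct pairs in a tournament are complementary. The $\mathsf R$-part vanishes unless $|I\cap\{0,1,2\}|=2$, and all such intersections in one tournament coincide.

So all residues of a given tournament are linear combinations of a single $\mathsf L_i$ and a single $\mathsf R_j$, with coefficients independent of the sign. The pair $(\mathsf L_i,\mathsf R_j)$ is diagonalizable, and its joint spectrum is independent of the sign. This proves (1).

**The first convolution.** For $\mu=1$, the matrix $A_\infty=-1-\mathsf R_3$ is invertible, so $Z=0$. Hence $\bar V=A_{01}V\oplus A_{02}V\oplus V$, of dimension $6+6+9=21$. By (3),
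$$\bar A_{12}(y_1,y_2,y_3)=\big(-A_{01}(y_1+y_2),\ -A_{02}(y_1+y_2),\ A_{12}y_3\big).$$
The last block has rank $6$.

An element of $\ker A_{01}\cap\ker A_{02}$ commutes with $D$, so it is diagonal. It also satisfies $Q\phi=\phi Q^{\pm1}$. This common kernel therefore consists of the scalars for the sign $+$, and is zero for the sign $-$.

The same argument computes the annihilator of $A_{01}V+A_{02}V$ under the trace pairing. It shows that this sum is the space of traceless matrices for $+$, and all of $V$ for $-$. The first two blocks together thus have rank $8$ for $+$ and $9$ for $-$. This proves (2).

**The second convolution.** For both signs,
$$\bar A_{01}y=\big(y_1+A_{01}(y_1+y_2+y_3),\,0,\,0\big),$$
which has rank $6$. By Theorem A(1), the eigenvalues of $\bar A_{13}$ are among those of $A_{13}=\mathsf L_2$ and $A_{013}=-\mathsf R_1$. So $\bar A_{13}$ is invertible.

For a generic parameter, the middle convolution in $x_1$ has rank
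$$\operatorname{rank}\bar A_{01}+\operatorname{rank}\bar A_{12}+\operatorname{rank}\bar A_{13}.$$
This is $6+14+21=41$ for $+$, and $6+15+21=42$ for $-$. ∎

Theorem C does not contradict the main theorem of [O2]. It shows that the kernels which that theorem needs at the second step cannot be recovered from the original spectra.

## 7. The remaining hypotheses are needed

**Complete reducibility in Theorem B.** Let $N\ne0$ be a nilpotent $2\times2$ matrix. Take the KZ-type equation with $A_{01}=N$, $A_{02}=0$, $A_{12}=-N$, and the divisor $x_1=x_2$. Then $E_{\{1,2\}}$ has a block of size three, $P$ has none, and $z$ acts as zero on $T$. Formula (4) would give a block of size three in $\bar V$, but $\dim\bar V=1$.

**A single residue in Theorem B.** Take $V=\mathbb C$, $\Omega_0=0$, $a_j=x_j$ and $(A_1,\dots,A_4)=(1,-1,1,-1)$. Then $\bar V=\mathbb C^4$. The commuting residues $\bar A_{12},\bar A_{34},\bar A_{1234}$ kill the plane $\Pi=\{y_1+y_2=y_3+y_4=0\}$, and their images span $\Pi$. In the evident bases, their combination with coefficients $t_1,t_2,t_3$ induces the map
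$$-\begin{pmatrix}t_1+t_3&t_3\\ t_3&t_2+t_3\end{pmatrix}:\ \bar V/\Pi\to\Pi .$$
Its determinant $t_1t_2+t_1t_3+t_2t_3$ is irreducible. A decomposition of the triple would factor this determinant, so the triple is indecomposable of dimension four.

All indecomposable summands of $E\oplus T^{\oplus2}$ have dimension at most two. Hence no isomorphism of the shape (8) holds for tuples in general. When $T\neq0$, the simultaneous conjugacy class is described by the complex of Theorem A, which need not split.
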